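\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perar}{\mathrm{perar}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\art}{\mathrm{ar}}
\newcommand{\kfl}{k^{\perf}_{\mathrm{profppf}}}
\newcommand{\kar}{k^{\perar}_{\et}}
\newcommand{\kir}{k^{\mathrm{indrat}}_{\mathrm{proet}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\PAlg}{\mathrm{PAlg}}
\newcommand{\IPAlg}{\mathrm{IPAlg}}
\newcommand{\h}{\acute{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\newcommand{\dirlim}{\varinjlim}
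\newcommand{\invlim}{\varprojlim}
\newcommand{\var}{\;\cdot\;}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sheafhom}{\mathbf{Hom}}

\title[Ind-pro-algebraic groups and cohomology over fields]
{Recovering ind-pro-algebraic groups from their cohomology over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki recovers a pro-algebraic group with finite component group and affine transition morphisms from its points over perfect fields. We remove both hypotheses by using cohomology in place of points: every complex with ind-pro-algebraic cohomology, bounded or not, is the derived pullback of its derived pushforward to the perfect artinian \'etale site. The whole bounded derived category of ind-pro-algebraic groups therefore embeds in the derived category of that site, and local duality for abelian varieties holds there. For a single group, points and torsors suffice.
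\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Let $k$ be a perfect field of characteristic $p > 0$. In arithmetic duality with residue field $k$, cohomology groups carry the structure of ind-pro-algebraic groups over $k$. Suzuki obtains this structure by letting the residue field vary. In \cite{Suz13} and \cite{Suz14} it varies over ind-rational $k$-algebras. In \cite{Suz21} it varies only over perfect fields, which makes the cohomology much easier to compute. The latter formalism has since been used in dimension two \cite{Suz24}, \cite{Gal25}.

Working with fields restricts the groups that can be treated. The main theorem of \cite{Suz21} recovers a pro-algebraic group from its points over perfect fields, provided that its component group is finite and its transition morphisms are affine. Some hypothesis is needed: if $k$ is algebraically closed, a profinite group and its underlying discrete group have the same points over every field. Full faithfulness on derived categories requires a further acyclicity condition. This is verified in \cite[Proposition 7.10]{Suz21} for countable towers with connected unipotent kernels and for their direct limits. In \cite[Proposition 3.1.5]{Suz24}, Suzuki deduces an equivalence for the triangulated category generated by a class $\mathcal{W}_{k}$ of unipotent groups with finite component groups, built from countably many copies of $\Ga$. These are the strongest results of this kind that we know. They reach some pro-$p$ groups through Artin--Schreier sequences. They do not reach $\Z_{l}$ for $l \ne p$, which already occurs in the duality for abelian varieties.

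In this paper, we show that all these restrictions disappear if one remembers the cohomology of the group over each field. No condition on component groups, transition morphisms, countability, acyclicity or boundedness remains. In particular, ind-rational algebras are not needed to detect profinite groups or to compute Ext groups of ind-pro-algebraic groups.

\subsection{Main theorems}

Let $\Spec \kar$ be the \'etale site of finite products of perfect field extensions of $k$, and $\Spec \kfl$ the pro-fppf site of perfect $k$-algebras. The inclusion of categories defines a premorphism of sites
\[
	\h \colon \Spec \kfl \to \Spec \kar,
\]
with adjoint functors $L \h^{\ast}$ and $R \h_{\ast}$ on unbounded derived categories. Write $\Alg / k$ for the category of perfections of commutative algebraic groups, $\PAlg / k$ for its pro-category and $\IPAlg / k$ for the ind-category of $\PAlg / k$.

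\begin{Thm}[$=$ Theorem \ref{thm: counit}, Proposition \ref{prop: Hom}] \label{thm: main}
Let $G \in D(\kfl)$ be a possibly unbounded complex, each of whose cohomology sheaves is a finite successive extension of objects of $\IPAlg / k$ and \'etale group schemes. Then
\[
	L \h^{\ast} R \h_{\ast} G \isomto G.
\]
Moreover, for every $F \in D(\kfl)$,
\[
	R \h_{\ast} R \sheafhom_{\kfl}(G, F) \isomto R \sheafhom_{\kar}(R \h_{\ast} G, R \h_{\ast} F).
\]
The functor $R \h_{\ast} \colon D^{b}(\IPAlg / k) \to D(\kar)$ is fully faithful.
\end{Thm}

The complex $R \h_{\ast} G$ can be unbounded even when $G$ is a group. The next theorem says how much of it is needed to recover the group.

\begin{Thm}[$=$ Theorem \ref{thm: torsors}] \label{thm: main, torsors}
For $G \in \IPAlg / k$, we have $L \h^{\ast} \tau_{\le 1} R \h_{\ast} G \isomto G$, and the functor $\tau_{\le 1} R \h_{\ast}$ is fully faithful on $\IPAlg / k$. If $G \in \PAlg / k$ has finite component group, then already $L \h^{\ast} \h_{\ast} G \isomto G$.
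\end{Thm}

Thus points and torsors over fields determine every ind-pro-algebraic group. When the transition morphisms are affine, the last assertion is \cite[Theorem 1.1]{Suz21}, of which we obtain a new proof.

Let $K$ be a complete discrete valuation field with residue field $k$, and let $\acute{\pi}_{K} \colon \Spec K_{\mathrm{fppf}} \to \Spec \kar$ be the premorphism given by extension of the residue field. Theorem \ref{thm: main} lets us transport the duality \cite[Theorem 1.2]{Suz21} from the ind-rational pro-\'etale site to $\Spec \kar$ itself.

\begin{Thm}[$=$ Theorem \ref{thm: duality}]
For dual abelian varieties $A$ and $B$ over $K$, the cup product and the trace induce an isomorphism
\[
	(R \acute{\pi}_{K, \ast} B)^{\vee \vee} \isomto (R \acute{\pi}_{K, \ast} A)^{\vee}[1]
\]
in $D(\kar)$, where $(\var)^{\vee} = R \sheafhom_{\kar}(\var, \Z)$.
\end{Thm}

Section \ref{sec: counterexamples} shows in what sense these results are sharp. Torsors cannot be omitted from Theorem \ref{thm: main, torsors}. Theorem \ref{thm: main} fails for the product of countably many copies of $\Z$. We also show that the two triangulated categories compared in \cite[Proposition 7.3]{Suz21} are not equivalent via $L \h^{\ast}$, a point left undecided there. In Section \ref{sec: any field}, we extend the isomorphisms of Theorem \ref{thm: main} to arbitrary base fields and non-reduced groups.

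As in Suzuki's work and in Weil's theory of birational group laws, the geometric input is that a point of a connected group is a sum of generic points. We use it without Mac Lane's resolution. In Section \ref{sec: cubes}, we represent each cohomology class of degree $j$ of the cone of $L \h^{\ast} R \h_{\ast} G \to G$ by a class of degree $j + N$ on an $N$-dimensional cube of rings, all but one of which are fields. Here $N$ may be taken as large as we wish. In Sections \ref{sec: saturated} and \ref{sec: dimension}, we enlarge any such cube to one whose cohomological dimension for ind-pro-algebraic groups is at most $2$. Since this bound does not depend on $N$, the cone vanishes.

\begin{Notation}
We follow \cite{Suz21} for sites and premorphisms, and use its numbering. All groups are commutative. Algebras and the index sets of ind- and pro-objects lie in a fixed universe, and sheaves take values in a larger one. A presheaf is a covariant functor from algebras to abelian groups. We write $H^{n}(R, \var)$ for pro-fppf cohomology and $[N] = \{1, \dots, N\}$. A smooth group scheme and its perfection have the same points on perfect rings, and we denote them by the same letter. A field extension $L / L_{0}$ is \emph{regular} if $L \otimes_{L_{0}} L_{1}$ is a domain for every field extension $L_{1} / L_{0}$.
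\end{Notation}

\section{Ind-pro-algebraic groups on the pro-fppf site}
\label{sec: setup}

We use the affine version of the pro-fppf site. It has the same topos as the version with schemes; see the paragraph after \cite[Definition 3.7]{Suz21}.

\begin{Def}
Let $k^{\perf}$ be the category of perfect $k$-algebras. A morphism $R \to R'$ in $k^{\perf}$ is a \emph{covering} if it is faithfully flat and $R'$ is a filtered direct limit of perfections of flat $R$-algebras of finite presentation. The covering families of $\Spec \kfl$ are the finite families $\{R \to R_{i}\}$ such that $R \to \prod R_{i}$ is a covering.
\end{Def}

Coverings are stable under composition \cite[Section 3.1]{Suz13}. A filtered direct limit of coverings of $R$ is a covering, because perfections of finitely presented $R$-algebras are compact objects among perfect $R$-algebras. Hence coverings are stable under transfinite composition.

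An object of $\PAlg / k$ or $\IPAlg / k$ defines a sheaf by taking the corresponding inverse and direct limits of sheaves. The following facts are known.

\begin{Prop} \label{prop: known} \mbox{}
\begin{enumerate}
	\item \label{item: smooth}
		If $A$ is a smooth group scheme over $k$, then $H^{n}(R_{\et}, A) \isomto H^{n}(R, A)$ for all $R \in k^{\perf}$ and all $n$. In particular, $\h_{\ast} A \isomto R \h_{\ast} A$.
	\item \label{item: limits}
		The functors $H^{n}(R, \var)$ commute with filtered direct limits. Countable products are exact in $\Ab(\kfl)$, and $G \isomto R \invlim_{n} \tau_{\ge -n} G$ for all $G \in D(\kfl)$.
	\item \label{item: pullback}
		We have $L \h^{\ast} \Z[\Spec L] \cong \Z[\Spec L]$ for $L \in k^{\perar}$, and $L \h^{\ast} \h_{\ast} E \isomto E$ for every \'etale group scheme $E$ over $k$.
	\item \label{item: Yoneda}
		The functor $\IPAlg / k \to \Ab(\kfl)$ is exact and induces a fully faithful functor $D^{b}(\IPAlg / k) \to D(\kfl)$.
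\end{enumerate}
\end{Prop}

\begin{proof}
For (\ref{item: smooth}), see \cite[Section 3]{Suz13} and \cite[Proposition (2.1.2)]{Suz14}; the argument is recalled in Section \ref{sec: any field}. The first assertion of (\ref{item: limits}) holds because the site has fiber products and finite covering families. Since countable composites of coverings are coverings, the topos is replete, and the other two assertions are \cite[Propositions 3.1.9 and 3.3.3]{BS15}. Statement (\ref{item: pullback}) is \cite[Lemma 3.7.2]{Suz13} and \cite[Proposition 3.11]{Suz21}. Statement (\ref{item: Yoneda}) is \cite[Propositions (2.1.2) and (2.3.4)]{Suz14}.
\end{proof}

\begin{Def} \mbox{}
\begin{enumerate}
	\item
		Let $\mathcal{G}_{k} \subset \Ab(\kfl)$ consist of the finite successive extensions of objects of $\IPAlg / k$ and \'etale group schemes.
	\item
		Let $\mathcal{D}_{k} \subset D(\kfl)$ be the triangulated subcategory generated by all complexes, bounded or not, whose cohomology sheaves lie in $\mathcal{G}_{k}$.
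\end{enumerate}
\end{Def}

\begin{Thm} \label{thm: counit}
For every $G \in \mathcal{D}_{k}$, the counit $L \h^{\ast} R \h_{\ast} G \to G$ is an isomorphism.
\end{Thm}

The next three sections prove this theorem.

\section{Derived pullback and cubes of fields}
\label{sec: cubes}

We first compute the cone of the counit by an explicit complex. It is convenient to allow presheaves.

\begin{Def}
Let $F$ be a complex of presheaves on $k^{\perf}$. Denote by $F^{\fl}$ its pro-fppf sheafification, and by $F^{\art}$ the \'etale sheafification of its restriction to $k^{\perar}$. Let $\Delta(F)$ be a cone of the natural morphism $L \h^{\ast} F^{\art} \to F^{\fl}$. If $G \in D(\kfl)$ is represented by a K-injective complex $I$, we put $R \Delta(G) = \Delta(I)$.
\end{Def}

Thus $R \Delta(G)$ is a cone of the counit $L \h^{\ast} R \h_{\ast} G \to G$.

By a \emph{subfield} of a non-zero $R \in k^{\perf}$, we mean a $k$-subalgebra that is a perfect field. An intersection of subfields is a subfield, since inverses and $p$-th roots in $R$ are unique.

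\begin{Def}
Let $F$ be a presheaf and $R \ne 0$. For $n \ge 0$, consider the group
\[
	\bigoplus_{(L_{1}, \dots, L_{n})} F(L_{1} \cap \dots \cap L_{n}),
\]
where the $L_{i}$ run over the subfields of $R$ and the empty intersection is $R$. Write $x [L_{1}, \dots, L_{n}]$ for an element $x$ of the indicated summand. Let $C_{n}(R, F)$ be the quotient in which this symbol changes sign under transpositions and vanishes when two entries are equal. Put
\[
	\partial (x [L_{1}, \dots, L_{n}]) = \sum_{r = 1}^{n} (-1)^{r - 1} x [L_{1}, \dots, \widehat{L_{r}}, \dots, L_{n}],
\]
where $x$ also denotes its images. We obtain a complex $C(R, F)$ with $C_{n}$ in degree $-n$. For a complex $F$, we take the direct sum total complex.
\end{Def}

After totally ordering the subfields, $C_{n}(R, F)$ is the direct sum over $L_{1} < \dots < L_{n}$. So it is exact in $F$ and commutes with direct limits. A homomorphism $R \to R'$ of non-zero algebras sends subfields to subfields, so $C(R, F)$ is functorial in $R$. We put $C(0, F) = 0$; values at the zero ring do not affect sheafification.

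\begin{Prop} \label{prop: formula}
For any complex of presheaves $F$, the sheaf $H^{j} \Delta(F)$ is the sheafification of $R \mapsto H^{j} C(R, F)$.
\end{Prop}

\begin{proof}
For a perfect field $L$ over $k$, let $Z_{L}$ be the presheaf $R \mapsto \Z[\Hom_{k}(L, R)]$. There is a morphism of complexes $Q \to F$ with the following two properties:
\begin{itemize}
	\item $Q(L) \to F(L)$ is a quasi-isomorphism for every perfect field $L$ over $k$;
	\item $Q$ is the union of subcomplexes $0 = Q_{0} \subset Q_{1} \subset \cdots$ such that each $Q_{m + 1} / Q_{m}$ is a direct sum of shifts of presheaves $Z_{L}$.
\end{itemize}
Indeed, take for $Q_{1}$ one summand for each cocycle of each $F(L)$. Obtain $Q_{m + 1}$ by attaching one summand to kill each cohomology class of each $Q_{m}(L)$ that vanishes in $F(L)$.

The first property gives $Q^{\art} \isomto F^{\art}$ in $D(\kar)$, since every object of that site is covered by fields. The second gives $L \h^{\ast} Q^{\art} \isomto Q^{\fl}$, by Proposition \ref{prop: known} (\ref{item: pullback}) and because the left adjoint $L \h^{\ast}$ commutes with direct sums and sequential homotopy colimits. Hence $\Delta(F) \cong M^{\fl}$, where $M$ is the cone of $Q \to F$.

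Let $R \ne 0$. The complex $C(R, Z_{L})$ is a direct sum indexed by the homomorphisms $\varphi \colon L \to R$. The summand for $\varphi$ is the augmented chain complex of the simplex whose vertices are the subfields containing $\varphi(L)$. This simplex is non-empty, so $C(R, Z_{L})$ is acyclic. Therefore $C(R, Q)$ is acyclic. Also $C_{n}(R, M)$ is acyclic for $n \ge 1$, being a direct sum of values of $M$ on fields. Filtering by $n$, we get quasi-isomorphisms
\[
	C(R, F) \to C(R, M) \leftarrow M(R)
\]
functorial in $R$. Sheafifying gives the result.
\end{proof}

A cocycle of $C(R, F)$ involves finitely many subfields. Their intersections form a diagram of the following kind.

\begin{Def} \label{def: cube} \mbox{}
\begin{enumerate}
	\item
		An \emph{$N$-cube} $\cR$ is a functor $\sigma \mapsto R_{\sigma}$ from the subsets of $[N]$ to non-zero perfect $k$-algebras such that $R_{\sigma}$ is a field for $\sigma \ne [N]$. We call $R = R_{[N]}$ its \emph{top ring}.
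	\item
		A morphism of $N$-cubes $\cR \to \cR'$ is a \emph{refinement} if $R \to R'$ is a covering.
	\item
		For a presheaf $F$, let $F(\cR)$ be the complex with $\bigoplus_{|\sigma| = q} F(R_{\sigma})$ in degree $q$. The component $F(R_{\sigma}) \to F(R_{\sigma \cup \{i\}})$ of its differential $\delta$ is $(-1)^{r - 1}$ times the natural map, where $i$ is the $r$-th smallest element of $[N] \setminus \sigma$. For a complex $F$, we take the total complex.
\end{enumerate}
\end{Def}

Refinements are stable under transfinite composition.

\begin{Prop} \label{prop: criterion}
Let $F$ be a complex of presheaves and $j \in \Z$. Assume that, for all sufficiently large $N$ and every $N$-cube $\cR$, each element of $H^{j + N}(F(\cR))$ vanishes in some refinement of $\cR$. Then $H^{j} \Delta(F) = 0$.
\end{Prop}

\begin{proof}
For an $N$-cube $\cR$, let $L_{i} \subset R$ be the image of $R_{[N] \setminus \{i\}}$. If $[N] \setminus \sigma = \{i_{1} < \dots < i_{n}\}$, send $x \in F(R_{\sigma})$ to $x [L_{i_{1}}, \dots, L_{i_{n}}]$. This intertwines $\delta$ and $\partial$, and so defines
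\[
	\theta_{\cR} \colon H^{j + N}(F(\cR)) \to H^{j} C(R, F).
\]

We claim that $\theta_{\cR}$ is functorial in $\cR$. Given $\cR \to \cR'$, denote the image of $L_{i}$ in $R'$ again by $L_{i}$, so that $L_{i} \subset L_{i}'$. The two maps $F(\cR) \to C(R', F)$ to be compared send $x$ to $x [L_{i_{1}}, \dots, L_{i_{n}}]$ and to $x [L'_{i_{1}}, \dots, L'_{i_{n}}]$. They are homotopic by the prism operator
\[
	x \mapsto \sum_{r = 1}^{n} (-1)^{r - 1} x [L_{i_{1}}, \dots, L_{i_{r}}, L'_{i_{r}}, \dots, L'_{i_{n}}],
\]
which is defined because $R_{\sigma}$ maps into every field displayed. This proves the claim.

Now let $R \ne 0$ and $\gamma \in H^{j} C(R, F)$. Choose a cocycle representing $\gamma$ and distinct subfields $L_{1}, \dots, L_{m}$ that include all those occurring in it. Take $N \ge m$ large, put $L_{i} = k$ for $m < i \le N$, and define an $N$-cube by $R_{\sigma} = \bigcap_{i \notin \sigma} L_{i}$. The summands with $[N] \setminus \sigma \subset [m]$ form a subcomplex of $F(\cR)$. It maps isomorphically, up to shift, onto the subcomplex of $C(R, F)$ spanned by the symbols in $L_{1}, \dots, L_{m}$. Hence $\gamma$ lies in the image of $\theta_{\cR}$. By the assumption and the claim, $\gamma$ vanishes on a covering of $R$. We conclude by Proposition \ref{prop: formula}.
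\end{proof}

\section{Saturation of cubes}
\label{sec: saturated}

We give two ways to refine a cube. In both, the point is to keep the lower vertices fields while losing no point of the spectrum of the top ring.

\begin{Prop} \label{prop: regular}
Let $\cR$ be an $N$-cube, $\rho \subsetneq [N]$, and $L$ a perfect regular extension of $R_{\rho}$. Then there is a refinement $\cR'$ with $R'_{\rho} = L$.
\end{Prop}

\begin{proof}
All tensor products are over $R_{\rho}$. For $\sigma \ne [N]$, put $R'_{\sigma} = \Frac(R_{\sigma} \otimes L)$ if $\sigma \supset \rho$, and $R'_{\sigma} = R_{\sigma}$ otherwise. Let $R'$ be the localization of $R \otimes L$ at the images of the non-zero elements of the domains $R_{\sigma} \otimes L$ for $\rho \subset \sigma \ne [N]$. These perfect rings form a diagram under $\cR$.

Writing $L$ as the union of its finitely generated $R_{\rho}$-subalgebras, we see that $R'$ is a filtered direct limit of perfections of flat finitely presented $R$-algebras. Let $\kappa$ be the residue field of a point of $\Spec R$. Each map $R_{\sigma} \otimes L \to \kappa \otimes L$ is injective, so $R \otimes L \to \Frac(\kappa \otimes L)$ extends to $R'$. Hence $\Spec R' \to \Spec R$ is surjective.
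\end{proof}

The second construction makes a cocycle the coboundary of a generic cochain. For $N = q = 2$, it writes a point of $A(R)$ as a difference of two generic points.

\begin{Prop} \label{prop: generic}
Let $\cR$ be an $N$-cube, $A$ a smooth connected algebraic group over $k$, and $c$ a cocycle of $A(\cR)$ of degree $q \ge 2$. Then $c$ becomes a coboundary in some refinement.
\end{Prop}

\begin{proof}
For $\tau \subset [N]$, let $E(\tau)$ be the complex of free abelian groups with basis the subsets $\sigma \subset \tau$, placed in degree $|\sigma|$, with the signs of Definition \ref{def: cube}. It is a quotient of $E([N])$. If $i \in \tau$, the differential matches the basis elements not containing $i$ with those containing $i$, so $E(\tau)$ is contractible. Also $E(\emptyset) = \Z$ in degree $0$. Thus every $E(\tau)$ is split exact in positive degrees.

Let $Z(\tau)$ be the group of cocycles of $E(\tau)$ of degree $q - 1$. Since $q - 1 \ge 1$, we have $Z(\tau) = \delta E(\tau)^{q - 2}$. Therefore
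\begin{equation} \label{eq: surjective}
	Z([N]) \to Z(\tau) \quad \text{is a split surjection for all } \tau.
\end{equation}

The components $c_{\sigma}$ with $\sigma \subset \tau$ give a cocycle $c|_{\tau}$ of $E(\tau) \otimes A(R_{\tau})$. Let $T_{\tau}$ be the $R_{\tau}$-scheme of solutions $b \in E(\tau)^{q - 1} \otimes A$ of the equation $\delta b = c|_{\tau}$. Here we use the smooth group $A$, not its perfection. By split exactness, $T_{\tau}$ is a trivial torsor under $Z(\tau) \otimes A$, which is a power of $A$. So it is smooth, separated and of finite presentation over $R_{\tau}$, with geometrically integral fibers. Forgetting coordinates gives compatible morphisms $T_{\tau} \to T_{\sigma}$ for $\sigma \subset \tau$.

Put $T = T_{[N]}$. By \eqref{eq: surjective}, the morphism $T \to T_{\sigma} \otimes_{R_{\sigma}} R$ is surjective. Hence, for $x \in \Spec R$ and $\sigma \ne [N]$, the generic point $\xi_{x}$ of the fiber $T_{x}$ maps to the generic point $\xi_{\sigma}$ of $T_{\sigma}$. As $\Spec R$ is non-empty, it follows that $\xi_{\tau}$ maps to $\xi_{\sigma}$ for $\sigma \subset \tau \ne [N]$.

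For $\sigma \ne [N]$, let $R'_{\sigma}$ be the perfection of the function field of $T_{\sigma}$, and choose a non-empty affine open $U_{\sigma} \subset T_{\sigma}$. The intersection of the inverse images of the $U_{\sigma}$ in $T$ is a quasi-compact open set containing every $\xi_{x}$. Let $\Spec S$ be the disjoint union of a finite affine open cover of it. Let $R'$ be the perfection of the localization of $S$ at the images of all non-zero elements of the rings $\mathcal{O}(U_{\sigma})$. It is a filtered direct limit of perfections of smooth $R$-algebras. No inverted element vanishes at any $\xi_{x}$, so $R \to R'$ is a covering.

We have obtained a refinement $\cR'$, together with points $t_{\tau} \in T_{\tau}(R'_{\tau})$ for all $\tau \subset [N]$ that are compatible with forgetting coordinates. For $|\sigma| = q - 1$, the point $t_{\sigma}$ is an element $b_{\sigma} \in A(R'_{\sigma})$. For $|\tau| = q$, the coordinates of $t_{\tau}$ are the images of the $b_{\sigma}$ with $\sigma \subset \tau$, and the equation of $T_{\tau}$ says that $(\delta b)_{\tau} = c_{\tau}$. Thus $\delta b = c$ in $A(\cR')$.
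\end{proof}

\begin{Def}
A ring $S$ is \emph{fppf-closed} if every faithfully flat $S$-algebra of finite presentation has an $S$-algebra homomorphism to $S$. An $N$-cube $\cR$ is \emph{saturated} if:
\begin{enumerate}
	\item[(S1)] its top ring is fppf-closed;
	\item[(S2)] for $\sigma \ne [N]$, every smooth geometrically integral variety over $R_{\sigma}$ has a rational point;
	\item[(S3)] $H^{q}(A(\cR)) = 0$ for all $q \ge 2$ and all smooth connected algebraic groups $A$ over $k$.
\end{enumerate}
\end{Def}

The next proof follows the usual construction of a pseudo-algebraically closed regular extension of a field (cf.\ \cite{FJ08}).

\begin{Prop} \label{prop: saturation}
Every $N$-cube has a saturated refinement. In particular, taking $N = 0$, every non-zero $R \in k^{\perf}$ has an fppf-closed covering.
\end{Prop}

\begin{proof}
Call an algebra as in (S1), a variety as in (S2) or a cocycle as in (S3) a \emph{problem} for $\cR$. A refinement \emph{solves} it if it acquires there a retraction, a point or a primitive, respectively. A solved problem stays solved in further refinements.

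Each problem can be solved. For (S1), replace the top ring by the perfection of the given algebra. For (S2), apply Proposition \ref{prop: regular} to the perfection of the function field. For (S3), apply Proposition \ref{prop: generic}.

Up to isomorphism, the problems for $\cR$ form a small set. A transfinite composite of refinements therefore gives a refinement $\cR^{(1)}$ solving all of them. Repeat this to obtain $\cR^{(2)}, \cR^{(3)}, \dots$, and let $\cR'$ be the direct limit. Each problem for $\cR'$ is of finite presentation, so it comes from a problem for some $\cR^{(m)}$ by the limit theorems of \cite[\S 8 and 11.2.6]{EGA}. It is solved in $\cR^{(m + 1)}$. Hence $\cR'$ is saturated.
\end{proof}

\section{Cohomological dimension of saturated cubes}
\label{sec: dimension}

\begin{Def}
Let $\cR$ be an $N$-cube and let $G \in D(\kfl)$ be represented by a K-injective complex $I$. We put $H^{q}(\cR, G) = H^{q}(I(\cR))$.
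\end{Def}

Equivalently, $H^{q}(\cR, G) = \Hom(P_{\cR}, G[q])$, where $P_{\cR}$ is the finite complex with $\bigoplus_{|\sigma| = a} \Z[\Spec R_{\sigma}]$ in degree $-a$. There is a spectral sequence
\begin{equation} \label{eq: spectral}
	E_{1}^{a b} = \bigoplus_{|\sigma| = a} H^{b}(R_{\sigma}, G) \Longrightarrow H^{a + b}(\cR, G).
\end{equation}

We begin with connected algebraic groups.

\begin{Prop} \label{prop: connected}
Let $\cR$ be saturated and $A$ a smooth connected algebraic group over $k$. Then $H^{n}(R_{\sigma}, A) = 0$ for all $\sigma$ and $n \ge 1$, and $H^{q}(\cR, A) = 0$ for $q \ge 2$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop: known} (\ref{item: smooth}), we may use \'etale cohomology in the first assertion. For the top ring, it follows from (S1), since every \'etale covering has a section.

Let $L = R_{\sigma}$ with $\sigma \ne [N]$. We prove by induction on $n \ge 1$ that $H^{n}(L_{\et}, A) = 0$ for all smooth connected algebraic groups $A$ over $L$. The case $n = 1$ is (S2) applied to torsors. Let $n \ge 2$. A class in $H^{n}(L_{\et}, A)$ vanishes over a finite separable extension $L'$. By Shapiro's lemma, it vanishes in $H^{n}(L_{\et}, A')$, where $A' \supset A$ is the Weil restriction of $A_{L'}$ to $L$. So it comes from $H^{n - 1}(L_{\et}, A' / A)$. This group is zero because $A' / A$ is smooth and connected.

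Now \eqref{eq: spectral} gives $H^{q}(\cR, A) = H^{q}(A(\cR))$, and we apply (S3).
\end{proof}

Passing from connected algebraic groups to all pro-algebraic groups costs only one degree. The transfinite part of the next proof is a version of the dual Eklof lemma (cf.\ \cite{ET01}).

\begin{Prop} \label{prop: devissage}
Let $P \in D^{-}(\kfl)$ and $d \in \Z$. Assume that $\Hom(P, A[q]) = 0$ for all $q \ge d$ and all smooth connected algebraic groups $A$ over $k$. Then $\Hom(P, G[q]) = 0$ for all $q \ge d + 1$ and all $G \in \PAlg / k$.
\end{Prop}

\begin{proof}
Fix $q \ge d + 1$. A finite group scheme embeds in the unit group of the affine algebra of its Cartier dual, as in B\'egueri's resolution \cite{Beg80}. This unit group and the quotient are smooth and connected. The assertion thus holds for finite groups, and by extension for all objects of $\Alg / k$.

Let $G \in \PAlg / k$. Well-order the terms of an inverse system defining $G$ as $(A_{\alpha})_{\alpha < \lambda}$. For $\alpha \le \lambda$, let $G_{\alpha}$ be the image of $G \to \prod_{\beta < \alpha} A_{\beta}$ in $\PAlg / k$. Then $G_{0} = 0$ and $G_{\lambda} = G$. Since filtered inverse limits are exact in $\PAlg / k$, we have $G_{\alpha} = \invlim_{\beta < \alpha} G_{\beta}$ for limit ordinals $\alpha$. This also holds as sheaves, since passing to sheaves preserves inverse limits in $\PAlg / k$.

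The kernel $B_{\alpha}$ of $G_{\alpha + 1} \to G_{\alpha}$ embeds in $A_{\alpha}$. It therefore lies in $\Alg / k$, this category being artinian \cite{Ser60}. The morphism $G_{\alpha + 1} \to G_{\alpha}$ is a base change of $A_{\alpha} \to A_{\alpha} / B_{\alpha}$, so it is an epimorphism of sheaves.

Let $\gamma \colon P \to G[q]$ be a morphism. By Proposition \ref{prop: saturation}, the sheaves $\Z[\Spec S]$ with $S$ fppf-closed generate $\Ab(\kfl)$. So we can represent $\gamma$ by a chain map $c \colon Q \to G[q]$, where $Q \cong P$ is a bounded above complex of direct sums of such sheaves. For $B \in \Alg / k$ and fppf-closed $S$, Proposition \ref{prop: known} (\ref{item: smooth}) gives
\begin{equation} \label{eq: closed acyclic}
	H^{n}(S, B) = 0 \quad \text{for } n \ge 1.
\end{equation}
Hence $\Ext^{n}(Q^{i}, B) = 0$ for $n \ge 1$, and the complex $\Hom^{\bullet}(Q, B)$ computes $R \Hom(P, B)$. In particular, it is exact in degree $q$.

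Let $c_{\alpha} \colon Q^{-q} \to G_{\alpha}$ be the projection of $c$, and let $e \colon Q^{-q} \to Q^{1 - q}$ be the differential. We construct compatible morphisms $b_{\alpha} \colon Q^{1 - q} \to G_{\alpha}$ with $b_{\alpha} e = c_{\alpha}$. Take $b_{0} = 0$, and take the inverse limit at limit ordinals. Given $b_{\alpha}$, lift it to $b' \colon Q^{1 - q} \to G_{\alpha + 1}$, using $\Ext^{1}(Q^{1 - q}, B_{\alpha}) = 0$. Then $c_{\alpha + 1} - b' e$ is a cocycle of degree $q$ in $\Hom^{\bullet}(Q, B_{\alpha})$, so it equals $b'' e$ for some $b'' \colon Q^{1 - q} \to B_{\alpha}$. Put $b_{\alpha + 1} = b' + b''$. In the end, $b_{\lambda}$ is a null-homotopy of $c$, so $\gamma = 0$.
\end{proof}

\begin{Prop} \label{prop: dimension}
Let $\cR$ be a saturated $N$-cube.
\begin{enumerate}
	\item \label{item: dimension two}
		If $G \in \IPAlg / k$, then $H^{n}(R_{\sigma}, G) = 0$ for all $\sigma$ and $n \ge 2$, and $H^{q}(\cR, G) = 0$ for $q \ge 3$.
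	\item \label{item: amplitude}
		Assume $N \ge 3$. Let $G$ be a complex with $H^{i} G \in \mathcal{G}_{k}$ for all $i$ and $H^{i} G = 0$ for $i > m$. Then $H^{q}(\cR, G) = 0$ for $q > m + N + 1$.
\end{enumerate}
\end{Prop}

\begin{proof}
(\ref{item: dimension two}) These groups commute with filtered direct limits in $G$, so we may assume $G \in \PAlg / k$. By Proposition \ref{prop: connected}, we can apply Proposition \ref{prop: devissage} to $P = \Z[\Spec R_{\sigma}]$ with $d = 1$, and to $P = P_{\cR}$ with $d = 2$.

(\ref{item: amplitude}) We first show that $H^{q}(\cR, E) = 0$ for $q > N$ and $E \in \mathcal{G}_{k}$. By (\ref{item: dimension two}), we may assume that $E$ is \'etale. The \'etale group $E \otimes \Q$ has no higher cohomology over fields or fppf-closed rings. So $H^{q}(\cR, E \otimes \Q) = 0$ for $q > N$ by \eqref{eq: spectral}. The kernel and cokernel of $E \to E \otimes \Q$ are torsion \'etale groups, hence ind-finite. By (\ref{item: dimension two}), the map $H^{q}(\cR, E) \to H^{q}(\cR, E \otimes \Q)$ is bijective for $q \ge 4$. This proves the vanishing.

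It follows that $H^{q}(\cR, \tau_{\ge -n} G) = 0$ for all $n$ and all $q > m + N$. Since $G \cong R \invlim_{n} \tau_{\ge -n} G$, the Milnor exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counit}]
The objects $G$ with $R \Delta(G) = 0$ form a triangulated subcategory. We may therefore assume that all $H^{i} G$ lie in $\mathcal{G}_{k}$.

Suppose first that $G \in \IPAlg / k$, and fix $j$. If $N \ge 3 - j$, then $H^{j + N}(\cR, G) = 0$ for every saturated $N$-cube $\cR$ by Proposition \ref{prop: dimension} (\ref{item: dimension two}). Propositions \ref{prop: criterion} and \ref{prop: saturation} give $H^{j} R \Delta(G) = 0$. For an \'etale group, the theorem follows from Proposition \ref{prop: known} (\ref{item: smooth}) and (\ref{item: pullback}). Hence it holds whenever $G$ is bounded.

Suppose next that $G$ is bounded above. By the bounded case, $R \Delta(G) \cong R \Delta(\tau_{\le m} G)$ for every $m$. By Propositions \ref{prop: criterion}, \ref{prop: saturation} and \ref{prop: dimension} (\ref{item: amplitude}), the right-hand side has no cohomology in degrees $> m + 1$. Letting $m \to - \infty$, we get $R \Delta(G) = 0$.

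In general, the cone of $R \h_{\ast} \tau_{\le m} G \to R \h_{\ast} G$ is concentrated in degrees $> m$. So $R \h_{\ast} G$ is the homotopy colimit of the $R \h_{\ast} \tau_{\le m} G$ as $m \to \infty$. Since $L \h^{\ast}$ commutes with this colimit,
\[
	H^{j} L \h^{\ast} R \h_{\ast} G
	\cong \dirlim_{m} H^{j} L \h^{\ast} R \h_{\ast} \tau_{\le m} G
	\isomto \dirlim_{m} H^{j} \tau_{\le m} G
	= H^{j} G. \qedhere
\]
\end{proof}

\section{Consequences for morphisms and torsors}

We complete the proof of Theorem \ref{thm: main}.

\begin{Prop} \label{prop: Hom}
For $G \in \mathcal{D}_{k}$ and $F \in D(\kfl)$, the morphisms
\begin{gather*}
	R \Hom_{\kfl}(G, F) \to R \Hom_{\kar}(R \h_{\ast} G, R \h_{\ast} F), \\
	R \h_{\ast} R \sheafhom_{\kfl}(G, F) \to R \sheafhom_{\kar}(R \h_{\ast} G, R \h_{\ast} F)
\end{gather*}
are isomorphisms, the second being the morphism of \cite[Proposition 2.4]{Suz21}. In particular, $R \h_{\ast}$ is fully faithful on $\mathcal{D}_{k}$ and on $D^{b}(\IPAlg / k)$.
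\end{Prop}

\begin{proof}
The first isomorphism follows from Theorem \ref{thm: counit} by adjunction. The second may be checked on derived sections over each perfect field $k'$ over $k$. By \cite[Propositions 2.7 and 3.10]{Suz21}, it there becomes the first morphism for the base field $k'$ and the objects $G|_{k'}$ and $F|_{k'}$. Restriction to $k'$ commutes with direct and inverse limits, so $G|_{k'} \in \mathcal{D}_{k'}$ and the first isomorphism applies. For $D^{b}(\IPAlg / k)$, use Proposition \ref{prop: known} (\ref{item: Yoneda}).
\end{proof}

\begin{Thm} \label{thm: torsors}
Let $G \in \IPAlg / k$.
\begin{enumerate}
	\item \label{item: truncation}
		We have $L \h^{\ast} R^{n} \h_{\ast} G = 0$ for $n \ge 2$, and $L \h^{\ast} \tau_{\le 1} R \h_{\ast} G \isomto G$.
	\item \label{item: torsors faithful}
		The functor $\tau_{\le 1} R \h_{\ast} \colon \IPAlg / k \to D(\kar)$ is fully faithful.
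	\item \label{item: finite components}
		If $G \in \PAlg / k$ and $\pi_{0}(G)$ is finite, then $L \h^{\ast} R^{1} \h_{\ast} G = 0$ and $L \h^{\ast} \h_{\ast} G \isomto G$.
\end{enumerate}
\end{Thm}

\begin{proof}
If $F$ is a subpresheaf of $H^{n}(\var, G)$ with $n \ge 1$, then $F^{\fl} = 0$, and so $\Delta(F) = L \h^{\ast} F^{\art}[1]$.

(\ref{item: truncation}) Take $F = H^{n}(\var, G)$ with $n \ge 2$. Then $F^{\art} = R^{n} \h_{\ast} G$. By Proposition \ref{prop: dimension} (\ref{item: dimension two}), we have $F(\cR) = 0$ for every saturated cube $\cR$. Hence $\Delta(F) = 0$ by Propositions \ref{prop: criterion} and \ref{prop: saturation}. The complex $\tau_{\ge 2} R \h_{\ast} G$ is the homotopy colimit of its bounded truncations, so $L \h^{\ast}$ kills it as well. Now apply Theorem \ref{thm: counit}.

(\ref{item: torsors faithful}) For $G' \in \IPAlg / k$, adjunction and (\ref{item: truncation}) give
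\[
	\Hom(\tau_{\le 1} R \h_{\ast} G, \tau_{\le 1} R \h_{\ast} G')
	= \Hom(\tau_{\le 1} R \h_{\ast} G, R \h_{\ast} G')
	= \Hom(G, G').
\]

(\ref{item: finite components}) Let $G^{0}$ be the identity component, and $F$ the image presheaf of $H^{1}(\var, G^{0}) \to H^{1}(\var, G)$. Since $R^{1} \h_{\ast} \pi_{0}(G) = 0$, we have $F^{\art} = R^{1} \h_{\ast} G$.

Write $G^{0} = \invlim A_{i}$ with connected $A_{i} \in \Alg / k$ and surjective transition morphisms. A $G^{0}$-torsor over a perfect field $L$ is the inverse limit of the induced $A_{i}$-torsors. By Proposition \ref{prop: known} (\ref{item: smooth}), these are perfections of geometrically integral varieties, and their transition morphisms are surjective. The direct limit of their function fields is a perfect regular extension of $L$ that trivializes the torsor.

Let $\cR$ be an $N$-cube. By Proposition \ref{prop: regular}, every element of $F(R_{\sigma})$ with $\sigma \ne [N]$ vanishes in a refinement. So does every element of $F(R)$, since we may replace $R$ by any covering. Composing finitely many refinements kills any given cochain of $F(\cR)$. Thus $\Delta(F) = 0$ by Proposition \ref{prop: criterion}. The last isomorphism follows from (\ref{item: truncation}).
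\end{proof}

\section{Limits of the recovery theorems}
\label{sec: counterexamples}

Fix a prime $l \ne p$. Let $\mathcal{E}_{k}$ be the class of groups in \cite[Definition 3.14]{Suz21}; it is contained in $\mathcal{G}_{k}$ and contains all connected affine pro-algebraic groups. Write $\langle \mathcal{E}_{k} \rangle \subset D(\kar)$ for the triangulated subcategory generated by the sheaves $\h_{\ast} G$ with $G \in \mathcal{E}_{k}$.

\begin{Prop} \mbox{}
\begin{enumerate}
	\item \label{item: iff}
		Let $k$ be algebraically closed and $G \in \PAlg / k$. Then $L \h^{\ast} \h_{\ast} G \to G$ is an isomorphism if and only if $\pi_{0}(G)$ is finite.
	\item \label{item: not conservative}
		There is a non-zero $M \in \langle \mathcal{E}_{k} \rangle$ with $L \h^{\ast} M = 0$. Hence $L \h^{\ast}$ is not faithful on $\langle \mathcal{E}_{k} \rangle$.
	\item \label{item: unbounded}
		We have $R^{n} \h_{\ast} \Z_{l} \ne 0$ for all $n \ge 0$. Hence $R \h_{\ast} \Z_{l}$ is not a direct summand of an object of $\langle \mathcal{E}_{k} \rangle$.
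	\item \label{item: Baer Specker}
		The counit $L \h^{\ast} R \h_{\ast} G \to G$ is not an isomorphism for the product sheaves $G = \prod_{n \ge 0} \Q$ and $G = \prod_{n \ge 0} \Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
(\ref{item: iff}) Sufficiency is Theorem \ref{thm: torsors} (\ref{item: finite components}). For necessity, note that $\h_{\ast} \pi_{0}(G)$ is a constant sheaf. So $\h^{\ast} \h_{\ast} G \to G \to \pi_{0}(G)$ factors through a constant sheaf. If it is surjective, some covering $\Spec R \to \pi_{0}(G)$ factors through that constant sheaf, and so has finite image by quasi-compactness. Hence $\pi_{0}(G)$ is finite.

(\ref{item: not conservative}) Let $T = \prod_{n \ge 0} \Gm$ and define $\varphi \colon T \to T$ by $\varphi(x)_{n} = x_{n} x_{n + 1}^{-l}$. Its composite with the projection to any finite product is surjective, so $\varphi$ is surjective in $\PAlg / k$. Its kernel $S$ is the inverse limit of $\Gm$ under $l$-th powers, which is connected and affine. Define $M$ by the exact sequence
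\[
	0 \to \h_{\ast} S \to \h_{\ast} T \to \h_{\ast} T \to M \to 0.
\]
Then $M \in \langle \mathcal{E}_{k} \rangle$. By Theorem \ref{thm: torsors} (\ref{item: finite components}), $L \h^{\ast} M$ is the complex $S \to T \to T$, which is acyclic.

Choose integers $a_{n}$ such that $a = \sum a_{n} l^{n} \in \Z_{l}$ is irrational. Let $L$ be the perfection of $k(t)$ and $y = (t^{a_{n}})_{n} \in T(L)$. If $M = 0$, then $y = \varphi(x)$ for a point $x$ over a finite extension $L'$ of $L$. Take a valuation $v \colon L'^{\times} \to \Z[1 / p] \subset \Z_{l}$ with $v(t) \ne 0$. The relations $v(x_{n}) = a_{n} v(t) + l v(x_{n + 1})$ give $v(x_{0}) = a v(t)$ in $\Z_{l}$. This contradicts the choice of $a$.

(\ref{item: unbounded}) Let $L$ be the perfection of $\overline{k}(t_{1}, \dots, t_{n})$ and identify $\Z_{l}(1)$ with $\Z_{l}$ over $L$. Let $\gamma \in H^{n}(L, \Z_{l})$ be the cup product of the Kummer classes of the $t_{i}$. Taking iterated residues shows that its image in $H^{n}(L, \Z / l^{m} \Z)$ has order $l^{m}$ for each $m$. If $\gamma$ vanished over an extension of finite degree $d$, corestriction would show that $d$ kills all these images. So $\gamma$ is non-zero in $(R^{n} \h_{\ast} \Z_{l})(L)$. Objects of $\langle \mathcal{E}_{k} \rangle$ are bounded, which gives the second assertion.

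(\ref{item: Baer Specker}) Countable products are exact, and $\Q$ has no higher cohomology over fields. Hence $R \h_{\ast} \prod \Q$ is the constant sheaf on the abstract group $\prod \Q$, and so is its derived pullback. The sheaf $\prod \Q$ is not constant: on an infinite profinite set, a sequence of locally constant functions need not be jointly locally constant. Thus $R \Delta(\prod \Q) \ne 0$. By quasi-compactness, $\prod \Q / \Z$ is the filtered union of the profinite groups $\prod_{n} m_{n}^{-1} \Z / \Z$ over all sequences of positive integers $(m_{n})$. Theorem \ref{thm: counit} applies to it, so $R \Delta(\prod \Z) \cong R \Delta(\prod \Q)$.
\end{proof}

\section{Arbitrary base fields}
\label{sec: any field}

In this section only, $k$ is any field. Replace perfect $k$-algebras by all $k$-algebras and perfect field extensions by all field extensions, and omit perfections in the definition of coverings. Let $\Alg / k$ be the category of all commutative $k$-group schemes of finite type. Define $\h$, $\mathcal{G}_{k}$ and $\mathcal{D}_{k}$ accordingly.

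\begin{Thm}
With these conventions, Theorem \ref{thm: counit}, the two isomorphisms of Proposition \ref{prop: Hom}, and Theorem \ref{thm: torsors} (\ref{item: truncation}) hold.
\end{Thm}

\begin{proof}
The proofs of these statements do not use Proposition \ref{prop: known} (\ref{item: Yoneda}). Parts (\ref{item: limits}) and (\ref{item: pullback}) of that proposition are site-theoretic, and their proofs are unchanged. For part (\ref{item: smooth}), let $A$ be smooth. The functor $R \mapsto R \Gamma(R_{\et}, A)$ satisfies fppf descent by \cite[Th\'eor\`eme 11.7]{Gro68}. It commutes with filtered direct limits and is concentrated in non-negative degrees. So it satisfies descent for filtered direct limits of fppf coverings, and therefore computes pro-fppf cohomology.

Sections \ref{sec: cubes} and \ref{sec: saturated} and Proposition \ref{prop: connected} go through with perfections omitted. Indeed, the varieties used there are smooth and geometrically integral, and the finite extensions are separable.

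In Proposition \ref{prop: devissage}, we must allow non-smooth objects of $\Alg / k$. This category is still abelian and artinian. Each of its objects is a successive extension of finite group schemes and smooth connected groups, because in positive characteristic the quotient by a large Frobenius kernel is smooth. Every finite group scheme is the kernel of an fppf surjection $A' \to A''$ of smooth connected groups, by the embedding used in that proof. This gives the first step of the proof. It also gives \eqref{eq: closed acyclic}, since $A'(S) \to A''(S)$ is surjective for fppf-closed $S$. The remaining arguments are unchanged.
\end{proof}

For example, $\alpha_{p}$ has no non-zero point over any field. It is recovered from the functor $L \mapsto L / L^{p}$ placed in degree $1$.

\section{Local duality on the perfect artinian \'etale site}

We return to perfect $k$ of characteristic $p > 0$. Let $K$ be a complete discrete valuation field with ring of integers $\mathcal{O}_{K}$ and residue field $k$. The premorphism $\acute{\pi}_{K}$ of \cite[Section 8]{Suz21} is defined by the functor
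\[
	k' \mapsto (W(k') \mathbin{\hat{\otimes}}_{W(k)} \mathcal{O}_{K}) \otimes_{\mathcal{O}_{K}} K.
\]
The premorphism $\h$ factors through the ind-rational pro-\'etale site as
\[
	\Spec \kfl \overset{f}{\to} \Spec \kir \overset{g}{\to} \Spec \kar,
\]
where $f$ is denoted by $\tilde{h}$ in \cite{Suz21}. On each of these three sites, write $(\var)^{\vee} = R \sheafhom(\var, \Z)$. For an abelian variety $A$ over $K$, put
\[
	Y_{A} = R \acute{\pi}_{K, \ast} A, \qquad
	C_{A} = L \h^{\ast} Y_{A}, \qquad
	X_{A} = R f_{\ast} C_{A}.
\]
Thus $X_{A}$ is the object $R \acute{\mathbf{\Gamma}}(K, A)$ of \cite{Suz21}. Let $B$ be the dual of $A$. The Poincar\'e biextension, the cup product and the valuation $R \acute{\pi}_{K, \ast} \Gm \to \Z$ of \cite[Proposition 9.1 and its proof]{Suz21} give a pairing
\begin{equation} \label{eq: pairing}
	Y_{A} \otimes^{L} Y_{B} \to \Z[1].
\end{equation}

Let $\mathcal{T} \subset D(\kir)$ be the triangulated subcategory generated by \'etale groups and by filtered direct limits of pro-algebraic groups with affine transition morphisms. We use the following results of Suzuki.

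\begin{Prop} \label{prop: inputs} \mbox{}
\begin{enumerate}
	\item \label{item: acyclic}
		We have $C_{A} \in \mathcal{D}_{k}$, $Y_{A} \isomto R \h_{\ast} C_{A}$ and $L \h^{\ast}(Y_{A} \otimes^{L} Y_{B}) \isomto C_{A} \otimes^{L} C_{B}$.
	\item \label{item: lift}
		We have $R f_{\ast} \Z = \Z$, and every object of $\mathcal{T}$ is of the form $R f_{\ast} C$ with $C \in \mathcal{D}_{k}$.
	\item \label{item: Serre dual}
		Both $X_{A}$ and $X_{A}^{\vee}$ lie in $\mathcal{T}$.
	\item \label{item: old duality}
		If $u \colon X_{A} \to X_{B}^{\vee}[1]$ is induced by \eqref{eq: pairing}, then $u^{\vee}$ is an isomorphism.
\end{enumerate}
\end{Prop}

\begin{proof}
Statement (\ref{item: acyclic}) follows from \cite[Propositions 2.9, 7.2, 7.3 and 10.9]{Suz21}. Statement (\ref{item: lift}) is contained in \cite[Proposition 7.6]{Suz21}, and (\ref{item: old duality}) is \cite[Theorem 11.2]{Suz21}. By \cite[Proposition 10.8]{Suz21} and \cite[Proposition (3.4.3)]{Suz14}, the cohomology of $X_{A}$ consists of the perfect Greenberg transform of the N\'eron model in degree $0$ and a torsion ind-algebraic group in degree $1$. By Serre duality \cite[Proposition (2.4.1)]{Suz14}, their duals are bounded complexes with ind-algebraic and affine pro-algebraic cohomology, respectively. This gives (\ref{item: Serre dual}).
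\end{proof}

\begin{Thm} \label{thm: duality}
Let $w \colon Y_{A} \to Y_{B}^{\vee}[1]$ be induced by \eqref{eq: pairing}. Then its dual gives an isomorphism $Y_{B}^{\vee \vee} \isomto Y_{A}^{\vee}[1]$ in $D(\kar)$.
\end{Thm}

\begin{proof}
The derived pushforwards by $f$ and $\h$, hence by $g$, send $\Z$ to $\Z$. So \cite[Proposition 2.4]{Suz21} gives a natural morphism $\rho_{f} \colon R f_{\ast}(C^{\vee}) \to (R f_{\ast} C)^{\vee}$, and likewise $\rho_{g}$ and $\rho_{\h}$. By their construction, $\rho_{\h}$ is the composite
\begin{equation} \label{eq: retract}
	R \h_{\ast}(C^{\vee})
	\xrightarrow{R g_{\ast} \rho_{f}}
	R g_{\ast} \bigl( (R f_{\ast} C)^{\vee} \bigr)
	\xrightarrow{\rho_{g}}
	(R \h_{\ast} C)^{\vee}.
\end{equation}
For $C \in \mathcal{D}_{k}$, this composite is an isomorphism by Proposition \ref{prop: Hom}.

By Proposition \ref{prop: inputs} (\ref{item: lift})--(\ref{item: old duality}), a cone of $u$ has the form $R f_{\ast} C$ with $C \in \mathcal{D}_{k}$ and $(R f_{\ast} C)^{\vee} = 0$. For this $C$, the isomorphism \eqref{eq: retract} factors through zero. Hence $(R \h_{\ast} C)^{\vee} = 0$, which means that $(R g_{\ast} u)^{\vee}$ is an isomorphism.

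By Proposition \ref{prop: inputs} (\ref{item: acyclic}), the pairing \eqref{eq: pairing} corresponds by adjunction to a pairing $C_{A} \otimes^{L} C_{B} \to \Z[1]$. Let $v \colon C_{A} \to C_{B}^{\vee}[1]$ be the associated morphism. Pushing this pairing forward by $f$ gives the pairing that defines $u$, and pushing it forward by $\h$ gives back \eqref{eq: pairing}. Suppressing shifts, we thus have $u = \rho_{f} \circ R f_{\ast} v$ and $w = \rho_{\h} \circ R \h_{\ast} v$. Take $C = C_{B}$ in \eqref{eq: retract}, and put $r = \rho_{g}$ and $s = R g_{\ast} \rho_{f} \circ \rho_{\h}^{-1}$. Then
\[
	r \circ s = \mathrm{id}, \qquad
	w = r \circ R g_{\ast} u, \qquad
	R g_{\ast} u = s \circ w.
\]
So $w$ is a retract of $R g_{\ast} u$. Hence $w^{\vee}$ is a retract of the isomorphism $(R g_{\ast} u)^{\vee}$, and is itself an isomorphism.
\end{proof}

\end{document}
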